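\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\zero}{\ol{0}}
\newcommand{\one}{\ol{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rad}{rad}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The Lie superalgebra of reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

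\begin{abstract}
Over any commutative ring in which $2$ is invertible, we classify the Coxeter groups whose reflections generate a Lie superalgebra containing all super commutators of the group algebra. Every irreducible finite or affine Coxeter group has this property, except for $\wt A_2$ and $\wt C_2$. We also determine the Lie superalgebra generated by an arbitrary conjugation-stable set of odd involutions in the complex group algebra of a finite group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Questions of Drupieski and Kujawa}

Let $(W,S)$ be a Coxeter system with $S$ finite and nonempty, let $X$ be its set of reflections, and let $k$ be a nonzero commutative ring. Parity of length makes $kW$ a superalgebra, and hence a Lie superalgebra with bracket
\[
[a,b]=ab-(-1)^{\ol a\cdot\ol b}\,ba .
\]
Write $\g$ for the Lie subsuperalgebra generated by $X$, and put $\fD(kW)=[kW,kW]$. Clearly $\g\subseteq\fD(kW)+kX$. When is
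\begin{equation}\label{eq:main}
\g=\fD(kW)+kX\,?
\end{equation}
Differences of conjugate reflections lie in $\fD(kW)$, so for $W$ finite and $k=\C$ one may replace $X$ on the right by the class sums of the reflections.

Answering a MathOverflow question of WunderNatur, Drupieski and Kujawa \cite{DK1} proved \eqref{eq:main} for the symmetric groups over $\C$. In \cite{DK2} they proved it over $\C$ for all Weyl groups of classical type. There they ask whether it extends to all exceptional types, noting that $E_6$, $E_7$ and $E_8$ were beyond direct calculation, and they point out that the problem also makes sense for affine Weyl groups. This paper decides \eqref{eq:main} for every Coxeter group.

\subsection{Main results and methods}\label{subsec:results}

Let $m_{st}$ be the order of $st$, with the convention that $m_{st}=0$ if the order is infinite. For disjoint nonempty $S',S''\subseteq S$, put
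\[
d(S',S'')=\gcd\{m_{st}:s\in S',\ t\in S''\}.
\]
Call a partition of $S$ \emph{separated} if $d(S',S'')\notin\{1,2\}$ for any two distinct parts. The partition with one part is separated, and so is the common refinement of two separated partitions. Hence there is a finest separated partition. Let $c$ be its number of parts, and if $c=2$ let $d$ be the value of $d(S',S'')$ on its two parts. Let $r$ be the number of conjugacy classes of reflections.

Suppose that $2\in k^\times$. Theorem~\ref{thm:coxeter} states that \eqref{eq:main} holds if and only if
\[
|S|\le 2,\qquad\text{or}\qquad c=1\text{ and }r\le3,\qquad\text{or}\qquad c=2,\ r\le 2\text{ and }4\nmid d .
\]
We also prove the following.
\begin{itemize}
\item The equality holds for all irreducible finite Coxeter groups, including $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$. It holds for all irreducible affine Weyl groups other than $\wt A_2$ and $\wt C_2$, and fails for those two (Corollary~\ref{cor:finite-affine}).
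\item If the complement of the Coxeter diagram is connected, then the \emph{simple} reflections already generate $\g$, and we compute $\g$ whether or not \eqref{eq:main} holds (Theorem~\ref{thm:simple}). This covers all reducible groups. It also shows that for $n\ge5$ the Lie superalgebra of \cite{DK1} is generated by the $n-1$ adjacent transpositions.
\item If $2\notin k^\times$, the equality fails whenever $W$ has an irreducible component of rank at least three (Proposition~\ref{prop:two}).
\item For any finite group and any conjugation-stable set of odd involutions, Theorem~\ref{thm:finite} gives a formula for the Lie superalgebra generated over $\C$. Among irreducible complex reflection groups generated by reflections of order two, the analogue of \eqref{eq:main} fails exactly for the non-dihedral groups of rank two (Corollary~\ref{cor:complex}).
\end{itemize}
For infinite Coxeter groups that fail \eqref{eq:main} and are not covered by Theorem~\ref{thm:simple}, we do not give a formula for $\g$.

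The proofs use no branching rules, no induction on the rank, and no computer calculations. Two commuting odd involutions $s,t\in\g$ give an idempotent $e=\frac12(1+st)\in\g$. A sign argument shows that the off-diagonal Peirce components of $\g$ with respect to $e$ are closed under the \emph{associative} triple product. They therefore generate an associative algebra $B$ with $[B,B]\subseteq\g$, and the main task is to show that $B$ is an ideal. This is done in Section~\ref{sec:peirce}, for arbitrary superalgebras.

\subsection{Earlier work}

The ungraded problem was solved by Marin, for the symmetric groups in \cite{Marin1} and for finite complex reflection groups generated by reflections of order two in \cite{Marin2}. There the answer involves orthogonal and symplectic Lie algebras, and is considerably smaller. The graded results of \cite{DK1,DK2} are obtained by induction on the rank, through an analysis of the simple supermodules. The dihedral groups are also discussed in \cite{DK2}. We do not rely on these results.

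Our methods are closer to Herstein's Lie theory of associative rings \cite{Herstein}, which Montgomery \cite{Montgomery} extended to superalgebras. Lemma~\ref{lem:herstein} is a standard device from that theory. Generating commutators by off-diagonal Peirce components appears in \cite[Lemma 1]{AAJZ}. Lemma~\ref{lem:triple} is similar in spirit to the appearance of associative coordinates in Lie superalgebras graded by $Q(n)$, found by Mart\'{\i}nez and Zelmanov \cite{MZ}.

\section{Preliminaries}

\subsection{Conventions}

Except in Section~\ref{subsec:two}, we assume that $2\in k^\times$. Superalgebras are associative and unital. Submodules, subalgebras and ideals are graded, and a subalgebra need not contain $1$. Elements are homogeneous whenever a sign depends on them. The words \emph{commute} and \emph{central} have their ungraded meaning, and we say that $a$ and $b$ \emph{supercommute} if $[a,b]=0$. A superalgebra is \emph{simple} if it is nonzero and has no nonzero proper graded ideal.

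Let $A$ be a superalgebra. For $U,V\subseteq A$, we write $kU$ and $[U,V]$ for the spans of $U$ and of the brackets $[u,v]$. For submodules, $UV$ is the span of the products. Put $\fD(A)=[A,A]$. If $X$ is a set of homogeneous elements, $\g(X)$ denotes the Lie subsuperalgebra that it generates. By the Jacobi identity, $\g(X)$ is the smallest submodule $L\supseteq X$ with $[X,L]\subseteq L$. We constantly use the identities
\begin{align}
[a,bc]&=[a,b]c+(-1)^{\ol a\cdot\ol b}\,b[a,c],\label{eq:leibniz}\\
[ab,c]&=[a,bc]+(-1)^{\ol a\cdot(\ol b+\ol c)}[b,ca].\label{eq:cyclic}
\end{align}
If $G$ is a group with a $\Z_2$-grading and $g,w\in G$, then in $kG$ one has
\begin{equation}\label{eq:conj}
[g,wg^{-1}]=gwg^{-1}-w\qquad\text{whenever $w$ is odd.}
\end{equation}

\begin{lemma}\label{lem:herstein}
Let $U$ be the subalgebra of $A$ generated by a set $Z$ of homogeneous elements, and let $J$ be a submodule with $UJ+JU\subseteq J$. Then $[U,J]=[Z,J]$.
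\end{lemma}

\begin{proof}
By \eqref{eq:cyclic}, the set $\{a\in U:[a,J]\subseteq[Z,J]\}$ is a subalgebra, and it contains $Z$.
\end{proof}

\subsection{Odd involutions}

An \emph{odd involution} is an element $s\in A_{\one}$ with $s^2=1$. It defines an involutive automorphism $\sigma_s(a)=(-1)^{\ol a}sas$ of $A$, and
\begin{equation}\label{eq:sigma}
s[s,a]=a-\sigma_s(a),\qquad [s,sa]=a+\sigma_s(a).
\end{equation}
The second formula shows that $\sigma_s$ fixes $[s,A]$ pointwise. A nonempty set $X$ of odd involutions is \emph{normal} if $xyx\in X$ for all $x,y\in X$. In that case $\g(X)$ is stable under $\sigma_x$ for all $x\in X$.

\begin{lemma}\label{lem:lift}
Let $A$ be generated by a normal set $X$ of odd involutions, and let $K$ be the largest ideal with $[K,A]\subseteq\g(X)$. If $J$ is an ideal with $[J,A]\subseteq\g(X)+K$, then $J\subseteq K$.
\end{lemma}

\begin{proof}
The ideal $K$ exists, being the sum of all ideals with its property. By Lemma~\ref{lem:herstein} it suffices to show that $[x,J]\subseteq\g(X)$ for $x\in X$. Write $a\in[x,J]$ as $y+b$, with $y\in\g(X)$ and $b\in K$. Then
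\[
2a=a+\sigma_x(a)=y+\sigma_x(y)+[x,xb]\in\g(X).\qedhere
\]
\end{proof}

\subsection{Examples: dihedral groups and Clifford algebras}

\begin{lemma}\label{lem:small}
Let $A$ be generated by a normal set $X$ of odd involutions, forming $r$ conjugacy classes in the group $\langle X\rangle$. Then $\fD(A)\subseteq\g(X)$ in each of the following cases:
\begin{enumerate}
\item $A$ is commutative and $r\le3$;
\item $A_{\zero}$ is commutative and $r\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) one has $\fD(A)\subseteq A_{\zero}$. Since $|X|\le3$, the latter is spanned by the elements $xy=\frac12[x,y]$ with $x,y\in X$.

In case (2), let $H$ be the abelian group of all products of an even number of elements of $X$, and let $H^2$ be its subgroup of squares. For fixed $x\in X$, the group $H$ is generated by the elements $xy$ with $y\in X$, each of which is inverted by conjugation by $x$. So $x$ inverts $H$, and the class of $x$ is the coset $H^2x$. Thus $X=H^2x\cup H^2y$ for some $x,y\in X$. It follows that $H=H^2\cup H^2yx$, and hence $Hx=X$. Therefore $A_{\one}=kX$, and $\fD(A)=[X,A]\subseteq kX+[X,X]$.
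\end{proof}

\begin{example}\label{ex:clifford}
Let $k$ be a field, and let $V$ have basis $v_1,\dots,v_n$. Given scalars $z_{ij}=z_{ji}$ with $z_{ii}=2$, the Clifford algebra $\Cl(V)$ has odd generators $v_i$ and relations $[v_i,v_j]=z_{ij}$. The increasing monomials in the $v_i$ form a basis. The subspace $V$ is stable under conjugation by each $v_i$, and $k+V$ is a Lie subsuperalgebra. If $n\ge3$, then $k+V$ does not contain $\fD(\Cl(V))$, because
\[
[v_1,v_1v_2v_3]=2v_2v_3-z_{12}v_1v_3+z_{13}v_1v_2 .
\]
Suppose that $k$ is algebraically closed and $(z_{ij})$ is nonsingular. Then $\Cl(V)$ is a simple superalgebra, and $\Cl(V)_{\zero}$ is a product of one or two matrix algebras of size a power of $2$, commutative exactly when $n\le2$; see \cite[Chapter V]{Lam}.
\end{example}

\section{Commuting odd involutions}\label{sec:peirce}

\subsection{The setup}

In Sections 3.1 and 3.2, let $\g$ be any Lie subsuperalgebra of a superalgebra $A$, and let $s,t\in\g$ be commuting odd involutions. Put
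\[
e=\tfrac12(1+st),\qquad f=1-e,\qquad P=e\g f,\qquad Q=f\g e .
\]
Then $e$ and $f$ are even idempotents that commute with $s$. Replacing $t$ by $-t$ exchanges $e$ with $f$ and $P$ with $Q$.

Since $1=\frac12[s,s]$ and $st=\frac12[s,t]$, both $e$ and $f$ lie in $\g$. So do $se=\frac12(s+t)$ and $sf=\frac12(s-t)$. From $[e,y]=eyf-fye$ and $[e,[e,y]]=eyf+fye$ we get $P=\g\cap eAf$ and $Q=\g\cap fAe$, and
\[
\g=P\oplus Q\oplus\g^0,\qquad\text{where }\g^0=\g\cap(eAe+fAf).
\]
For $a\in P$ one has $[se,a]=sa$ and $[sf,a]=\pm as$. Hence $P$, and likewise $Q$, is stable under left and right multiplication by $s$.

\begin{lemma}\label{lem:triple}
One has $PQP\subseteq P$ and $QPQ\subseteq Q$.
\end{lemma}

\begin{proof}
Let $a,c\in P$ and $b\in Q$, and put $\eta=(-1)^{\ol a\cdot\ol b+\ol b\cdot\ol c+\ol c\cdot\ol a}$. Since $ac=ca=0$,
\[
[[a,b],c]=abc+\eta\,cba\in P .
\]
Now replace $(a,b,c)$ by $(sa,bs,sc)$. All three parities change, so $\eta$ changes sign, and we obtain $s(abc-\eta\,cba)\in P$. Multiplying by $s$ and adding the two relations gives $2abc\in P$. The second inclusion follows by symmetry.
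\end{proof}

\begin{proposition}\label{prop:B}
The submodule $B=P+Q+PQ+QP$ is the subalgebra generated by $P$ and $Q$. It satisfies $eBf=P$, $fBe=Q$, $[\g,B]\subseteq B$ and $[B,B]\subseteq\g$.
\end{proposition}

\begin{proof}
The first three assertions follow from Lemma~\ref{lem:triple} and $PP=QQ=0$. One has $[\g^0,P]\subseteq\g\cap eAf=P$, and similarly for $Q$. So $[\g,P+Q]\subseteq B$, and then $[\g,B]\subseteq B$ by \eqref{eq:leibniz}. Finally $[B,B]=[P+Q,B]$ by Lemma~\ref{lem:herstein}, while $[P,B]\subseteq[P,Q]+PQP\subseteq\g$, and similarly for $Q$.
\end{proof}

\subsection{Multipliers}

Put
\[
M=\{a\in A:aB+Ba\subseteq B\}.
\]
This is a subalgebra containing $1$, $B$, $e$, $s$ and $t=s(2e-1)$. By \eqref{eq:leibniz} and Proposition~\ref{prop:B}, it satisfies $[\g,M]\subseteq M$.

\begin{lemma}\label{lem:ideal}
Suppose that $\g$ generates $A$ and that $M=A$. Then $B$ is an ideal, $[B,A]\subseteq\g$, and $[st,A]\subseteq P+Q$.
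\end{lemma}

\begin{proof}
That $B$ is an ideal is the meaning of $M=A$. Since $[e,\g]\subseteq B$, the image of $e$ in $A/B$ is central. Hence $eAf\subseteq eBf=P$, and likewise $fAe\subseteq Q$. This gives $[st,A]=[e,A]\subseteq P+Q$. It also gives $[P,A]\subseteq eAf+[P,fAe]\subseteq\g$, and similarly $[Q,A]\subseteq\g$. Now apply Lemma~\ref{lem:herstein}.
\end{proof}

The next lemma supplies two ways of enlarging $M$.

\begin{lemma}\label{lem:spread}
Let $u\in\g$ be an odd involution, and put $N_u=\{b\in B:ub\in B\}$.
\begin{enumerate}
\item If $u$ commutes with an odd involution in $M$, then $u\in M$.
\item One has $MN_u+N_uM\subseteq N_u$. If $\sigma_u(\g)=\g$, then $[u,B]\subseteq N_u$ and $\sigma_u(B)=B$.
\item If $\sigma_u(\g)=\g$, and $[u,v]$ is a unit of $M$ for some homogeneous $v\in M$, then $u\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $v\in M$ is that involution, then $2uv=[u,v]\in M$, so $u=(uv)v\in M$.

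(2) Write $N=N_u$. For $m\in M$ and $b\in N$, both $ubm$ and $umb=[u,m]b\pm mub$ lie in $B$. This proves the first claim.

Now assume that $\sigma_u(\g)=\g$. Let $y\in\g$ be such that $y'=[u,y]$ lies in $B$. By \eqref{eq:sigma} we have $uy'\in\g$, and therefore
\[
[e,u]y'+u[e,y']=[e,uy']\in P+Q .
\]
The first term on the left lies in $B$, so $[e,y']\in N$. Multiplying by $e$ on either side gives
\begin{equation}\label{eq:offdiag}
ey'f\in N\qquad\text{and}\qquad fy'e\in N .
\end{equation}
First take $y=e$. Since $[u,e]\in P+Q$, it follows from \eqref{eq:offdiag} that $[u,e]\in N$. Next take $y\in P$. Applying $[u,-]$ to the relations $ye=0$ and $y=ey$ gives
\[
y'e=\pm y[u,e]\in N\qquad\text{and}\qquad fy'=[u,e]y\in N .
\]
Hence $y'=ey'f+ey'e+fy'\in N$. So $[u,P]\subseteq N$, and symmetrically $[u,Q]\subseteq N$. As $N$ is an ideal of $B$, we get $[u,B]\subseteq N$ from \eqref{eq:leibniz}. Finally $\sigma_u(b)=b-u[u,b]\in B$ for $b\in B$.

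(3) For $b\in B$, part (2) gives $[u,v]b=[u,vb]\pm v[u,b]\in N$. Multiplying by the inverse of $[u,v]$ shows that $b\in N$. Thus $uB\subseteq B$, and $Bu\subseteq uB+[u,B]\subseteq B$.
\end{proof}

\subsection{A first consequence}

The \emph{commuting graph} of a subset of $A$ has that subset as its vertex set, with edges between commuting elements. The next result needs no stability under conjugation.

\begin{theorem}\label{thm:commuting}
Let $A$ be generated by a nonempty set $S$ of odd involutions whose commuting graph is connected. Let $I$ be the ideal generated by all $st-ts$ with $s,t\in S$. Then
\[
\g(S)=kS+[S,S]+[I,A]\qquad\text{and}\qquad[A_{\zero},A]\subseteq[I,A].
\]
\end{theorem}

\begin{proof}
Let $s,t\in S$ commute, and apply the construction above to $\g(S)$. By Lemma~\ref{lem:spread}(1) and connectedness, $S\subseteq M$. So Lemma~\ref{lem:ideal} applies to $B=B_{s,t}$. Let $J$ be the sum of the ideals $B_{s,t}$ over all commuting pairs. Then $[J,A]\subseteq\g(S)$.

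By connectedness, any product of two elements of $S$ is a telescoping product of elements $st$ with $s,t\in S$ commuting. These elements therefore generate $A_{\zero}$. They are central modulo $J$, and $A=A_{\zero}+A_{\zero}s$, so $A/J$ is commutative. Hence $I\subseteq J$, and $[I,A]\subseteq\g(S)$.

For each commuting pair, $P+Q=[e,P+Q]$. This shows first that $P+Q\subseteq I$, and then that $P+Q\subseteq[A,I]$. Thus $[st,A]\subseteq[I,A]$, and Lemma~\ref{lem:herstein} gives $[A_{\zero},A]\subseteq[I,A]$. In particular $[S,[S,S]]\subseteq[I,A]$. So $kS+[S,S]+[I,A]$ is stable under bracketing with $S$, and must equal $\g(S)$.
\end{proof}

\section{The Lie superalgebra generated by reflections}

\subsection{The setup}

Keep the notation of the introduction, and put $A=kW$ and $\g=\g(X)$. The equality \eqref{eq:main} is equivalent to $\fD(A)\subseteq\g$. Recall that $W^{\ab}\cong(\Z/2\Z)^r$, with basis the images of the $r$ classes of reflections.

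\begin{theorem}\label{thm:coxeter}
Let $2\in k^\times$. Then $\g=\fD(kW)+kX$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $|S|\le2$;
\item[(ii)] $c=1$ and $r\le3$;
\item[(iii)] $c=2$, $r\le2$ and $4\nmid d$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:coxeter}: sufficiency}

Case (i) follows from Lemma~\ref{lem:small}(2). Assume (ii) or (iii). Let $K$ be the ideal of Lemma~\ref{lem:lift}, and let a prime denote images in $A'=A/K$.

\subsubsection{}
Join distinct $u,v\in S$ by an edge when $4\nmid m_{uv}$. The resulting graph $\Gamma$ is connected. Otherwise $S$ would have a partition into two parts $S_1,S_2$ with $4\mid d(S_1,S_2)$. This partition would be separated, which contradicts both (ii) and (iii).

Let $u,v$ be adjacent in $\Gamma$, and put $\rho=uv$ and $z=[u,v]=\rho+\rho^{-1}$. There is an odd $n$ with $\rho^{2n}=1$. Then $2\rho^n=\rho^n+\rho^{-n}=z\,h(z)$ for some polynomial $h$ with integer coefficients. Squaring gives $z^2h(z)^2=4$. Thus $z$ is a unit of $k[z]$.

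\subsubsection{}
We claim that if $s,t\in S$ and $s'$ commutes with $t'$, then $s't'$ is central in $A'$.

Apply Section~\ref{sec:peirce} to $s',t'\in\g'$. Then $s'\in M$. Suppose that $v\in S$ has $v'\in M$ and that $u$ is adjacent to $v$ in $\Gamma$. Then $[u',v']$ lies in $M$, and by the previous paragraph it is a unit of $M$. So $u'\in M$ by Lemma~\ref{lem:spread}(3). As $\Gamma$ is connected, $M=A'$. By Lemma~\ref{lem:ideal}, $B$ is an ideal of $A'$ with $[B,A']\subseteq\g'$. Lemma~\ref{lem:lift}, applied to its preimage, gives $B=0$. Since $[s't',A']\subseteq B$, the claim follows.

\subsubsection{}
By the claim, having commuting images in $A'$ is an equivalence relation on $S$. We show that the associated partition is separated.

Let $S_1\neq S_2$ be two classes. As $s$ varies in $S_1$ and $t$ varies in $S_2$, the product $s't'$ changes only by central factors of square $1$. So $\omega=(s't')^2$ does not depend on $s$ or $t$, and $\omega\ne1$. For all such $s,t$ we have $\omega^{m_{st}}=1$, and $\omega^{m_{st}/2}=1$ if $m_{st}$ is even. If $d(S_1,S_2)$ were $1$ or $2$, these relations would force $\omega=1$.

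Consequently there are at most $c$ classes. In case (ii), $A'$ is commutative. In case (iii), $A'_{\zero}$ is generated by central elements together with a single unit $s't'$ and its inverse, so it is commutative. In both cases Lemma~\ref{lem:small} gives $\fD(A')\subseteq\g'$. Lemma~\ref{lem:lift} with $J=A$ now shows that $K=A$. That is, $\fD(A)\subseteq\g$. \qed

\subsection{Proof of Theorem \ref{thm:coxeter}: necessity}

The inclusion $\fD(kW)\subseteq\g$ is preserved by change of coefficients along any ring homomorphism. So we may assume that $k$ is an algebraically closed field of characteristic different from $2$. Suppose that none of (i)--(iii) holds. Then $|S|\ge3$, and one of the following four cases occurs. In each we give a superalgebra homomorphism $\phi$ on $A$ with $\phi(\fD(A))\not\subseteq\phi(\g)$.

\subsubsection{The case $r\ge4$}
Let $\phi$ be the projection onto $kW^{\ab}$, and let $x_1,\dots,x_r$ be the images of the reflections. Then $\phi(\g)$ is spanned by the $x_i$ and the $x_ix_j$. It does not contain $[x_1,x_2x_3x_4]=2x_1x_2x_3x_4$.

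\subsubsection{The case $c\ge3$}
Let $S_1,\dots,S_c$ be the parts of the finest separated partition, and put $d_{ij}=d(S_i,S_j)$. For $i\ne j$, choose $z_{ij}=z_{ji}\in k$ such that $T^2-z_{ij}T+1$ divides $T^{d_{ij}}-1$ in $k[T]$. If $d_{ij}=0$, any choice will do. If $d_{ij}\ge3$, then $T^{d_{ij}}-1$ has either a root $\xi\ne\pm1$ or a repeated root $\xi=\pm1$, and we take $z_{ij}=\xi+\xi^{-1}$.

In the Clifford algebra of Example~\ref{ex:clifford}, the element $v_iv_j$ satisfies $T^2-z_{ij}T+1=0$, so $(v_iv_j)^{d_{ij}}=1$. Sending each element of $S_i$ to $v_i$ therefore defines a surjection $\phi:A\to\Cl(V)$. It maps $X$ into $V$ and $\g$ into $k+V$, which does not contain $\fD(\Cl(V))$.

\subsubsection{The case $c=2$ and $4\mid d$}
Let the parts be $S_1$ and $S_2$, with $|S_1|\ge2$, and put $W_i=\langle S_i\rangle$. In the graded tensor product $kW_1\otimes kW_2$, the elements $s\otimes1$ and $1\otimes t$ anticommute for $s\in S_1$ and $t\in S_2$. Their product thus has order $4$. Hence $s\mapsto s\otimes1$ and $t\mapsto1\otimes t$ define a homomorphism $\phi$ on $A$. It maps $X$, and so $\g$, into the Lie subsuperalgebra $kW_1\otimes1+1\otimes kW_2$. For distinct $s_1,s_2\in S_1$ and $t\in S_2$, the element
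\[
\phi([s_1,s_2t])=(s_1s_2+s_2s_1)\otimes t
\]
lies outside that subspace.

\subsubsection{The case $c=2$ and $r\ge3$}
Let $D=\langle y_1,y_2\mid y_1^2=y_2^2=(y_1y_2)^d=1\rangle$. Sending the two parts of $S$ to $y_1$ and $y_2$ gives a surjection $W\to D$. Let $\phi:A\to k[D\times W^{\ab}]$ be induced by this map and by abelianization, with the target graded through $D$. For each rotation $\rho\in D$, the element $\rho+\rho^{-1}$ is central in $kD$. So $[\phi(X),\phi(X)]$ is even and central, and $\phi(\g)_{\one}=k\phi(X)$.

Let $w$ be a product of three pairwise non-conjugate reflections. Its image in $D$ is a reflection, and is not central because $d\notin\{1,2\}$. Hence $\phi(gwg^{-1}-w)\neq0$ for some $g\in W$. This element lies in $\phi(\fD(A))$ by \eqref{eq:conj}. It does not lie in $k\phi(X)$, since $w$ does not have the same image in $W^{\ab}$ as any reflection. \qed

\subsection{Finite and affine types}

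\begin{corollary}\label{cor:finite-affine}
Let $2\in k^\times$, and let $W$ be an irreducible Coxeter group of finite or affine type. Then $\g=\fD(kW)+kX$ if and only if $W$ is not of type $\wt A_2$ or $\wt C_2$.
\end{corollary}

\begin{proof}
We use the list of diagrams in \cite[Chapter 2]{Humphreys}. In all cases $r\le3$, and the diagram is a tree or a cycle. We may assume that $|S|\ge3$. Two commuting elements of $S$ lie in the same part of any separated partition, so $c=1$ whenever the complement of the diagram is connected. This is the case for every tree that is not a star, and for every cycle of length at least five. The remaining diagrams are the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc|cc}
 &A_3&B_3&H_3&D_4&\wt B_3&\wt G_2&\wt D_4&\wt A_3&\wt A_2&\wt C_2\\ \hline
c&2&1&1&2&1&2&2&2&3&2\\
d&3&-&-&3&-&3&3&3&-&4\\
r&1&2&1&1&2&2&1&1&1&3
\end{array}
\]
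Now apply Theorem~\ref{thm:coxeter}.
\end{proof}

\subsection{Generation by simple reflections}

\begin{theorem}\label{thm:simple}
Let $2\in k^\times$, and suppose that the complement of the Coxeter diagram of $W$ is connected. Then $\g$ is generated by $S$. It consists of those elements of $\fD(kW)+kX$ whose image in $kW^{\ab}$ is a linear combination of products of at most two reflections. In particular, $(\fD(kW)+kX)/\g$ is a free $k$-module of rank $2^{r-1}-1-\binom r2$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:commuting} applies, with $I$ the kernel of $A\to kW^{\ab}$. Every reflection has the form $gsg^{-1}$ with $s\in S$ and $g$ even. By \eqref{eq:conj}, it lies in $s+[A_{\zero},A]\subseteq\g(S)$. Hence $\g=\g(S)$.

Fix $s\in S$. Since $A_{\zero}$ and $s$ generate $A$, Lemma~\ref{lem:herstein} gives $\fD(A)+kX=\g+[s,A]$. Every element $a$ of this module therefore satisfies $a-\sigma_s(a)\in\g$. If also $a\in I$, then $a+\sigma_s(a)=[s,sa]\in[A,I]\subseteq\g$, so $a\in\g$. Thus $(\fD(A)+kX)\cap I\subseteq\g$, and it remains to compare images in $kW^{\ab}$. The image of $\fD(A)$ is the whole even part, which has rank $2^{r-1}$. The image of $\g$ is spanned by the products of at most two reflections, and $1+\binom r2$ of these are even.
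\end{proof}

\begin{remark}
The theorem applies to $S_n$ for $n\ge5$. For $S_3$, the bracket of the two simple reflections is central, so they do not generate $\g$. The same follows for $S_4$ from the surjection $S_4\to S_3$. The theorem also applies to every reducible $W$. Together with Corollary~\ref{cor:finite-affine}, it therefore determines $\g$ for all finite Coxeter groups.
\end{remark}

\subsection{The prime 2}\label{subsec:two}

\begin{proposition}\label{prop:two}
Suppose that $2\notin k^\times$ and that $W$ has an irreducible component of rank at least three. Then $\g\ne\fD(kW)+kX$.
\end{proposition}

\begin{proof}
After a change of coefficients, we may assume that $k$ is a field of characteristic $2$. Let $\iota$ be the anti-automorphism of $kW$ extending $w\mapsto w^{-1}$. Its fixed points are closed under the bracket and include $X$, so they include $\g$.

Choose distinct $s,t,u\in S$ such that $t$ commutes with neither $s$ nor $u$. By the word property \cite[Theorem 3.3.1]{BB}, two words in which no letter repeats represent the same element only if they differ by interchanges of adjacent commuting letters. Hence $st$ is different from each of $ts$, $ustu$ and $utsu$. It follows that $[u,stu]=ustu+st$ is not fixed by $\iota$.
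\end{proof}

\section{Finite supergroups generated by odd involutions}

In this section, $G$ is a finite $\Z_2$-graded group generated by a nonempty conjugation-stable set $X$ of odd involutions. The ring $k$ is an algebraically closed field whose characteristic does not divide $|G|$. Put $A=kG$ and $\g=\g(X)$.

\subsection{Blocks}

A finite-dimensional superalgebra that is semisimple as an ungraded algebra is a direct sum of simple superalgebras, obtained by grouping its simple factors into orbits under the parity automorphism. We call these summands its \emph{blocks}. The identity of a block is an even central idempotent, and it spans the even central elements of that block.

\begin{definition}
Let $R=pA$ be a block with identity $p$. Let $\Gamma_p$ be the graph on $X$ in which $x$ and $y$ are adjacent when $p[x,y]\ne0$. We call $R$ a \emph{Clifford block} if $p[X,[X,X]]=0$. We call $R$ \emph{generic} if it is not a Clifford block and $\Gamma_p$ is connected.
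\end{definition}

In a Clifford block, each $p[x,y]$ is even and central, and hence scalar. More generally, let $\phi$ be a homomorphism from $A$ to a nonzero superalgebra such that all $\phi([x,y])$ with $x,y\in X$ are scalars. The bracket is then a symmetric bilinear form on $V=k\phi(X)$. A vector in its radical generates a nilpotent ideal of the semisimple algebra $\phi(A)$, so it is zero. Thus $\phi(A)\cong\Cl(V)$, and $\phi(A)$ is isomorphic to a Clifford block of $A$. We call $\dim V$ the \emph{rank} of that block.

\begin{lemma}\label{lem:components}
Each connected component $Y$ of $\Gamma_p$ is stable under conjugation by $G$.
\end{lemma}

\begin{proof}
The algebra $pk\langle Y\rangle$ supercommutes with $X\setminus Y$. Let $y\in Y$ and $u\in X$. Then $p\,uyu\in pk\langle Y\rangle$: this is clear if $u\in Y$, and otherwise $p\,uyu=-py$. Since $[p\,uyu,uyu]=2p\neq0$, the element $uyu$ cannot lie in $X\setminus Y$.
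\end{proof}

\begin{proposition}\label{prop:generic}
If $R=pA$ is a generic block, then $\fD(R)\subseteq\g$.
\end{proposition}

\begin{proof}
Choose $x,y\in X$ such that $z=[x,y]$ satisfies $p[z,X]\ne0$. The algebra $k[z]$ commutes with $x$. It is contained in the group algebra of $\langle xy\rangle$, so it is spanned by idempotents. Choose an idempotent $e\in k[z]$ with $p[e,X]\ne0$. Each $x(xy)^j$ is conjugate to $x$ or $y$, so $xk[z]\subseteq kX$. Thus $s=x$ and $t=x(2e-1)$ are commuting odd involutions in $\g$, with $e=\frac12(1+st)$. Let $B$ be the algebra of Proposition~\ref{prop:B}. It contains $[e,X]$, so $pB\ne0$.

By Lemma~\ref{lem:spread}(2), $B$ is stable under conjugation by $G$, and then so is its nilpotent radical $\rad(B)$. Hence $A\rad(B)$ is a nilpotent ideal of $A$, and must vanish. So $B$ is semisimple, and in particular has an identity element. Choose a block $B_1=qB$ of $B$, with identity $q$, such that $pq\ne0$. For $u\in X$ we have $[u,q]\in B$, and therefore $[u,q]=[u,q^2]=2q[u,q]$. This forces $[u,q]=0$. So $q$ is central in $A$, and $pq=p$.

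For $u\in X$, Lemma~\ref{lem:spread}(2) shows that $qN_u$ is an ideal of $B_1$ containing $[u,B_1]$. As $B_1$ is simple, either $[u,B_1]=0$, or else $q\in N_u$ and so $qu\in B_1$. Put $Y=\{u\in X:qu\in B_1\}$. Then $q[Y,X\setminus Y]=0$. Since $\Gamma_p$ is connected, $Y$ is empty or equal to $X$.

If $Y$ were empty, then $B_1$ would supercommute with all of $A$. This would give $q(P+Q)=[e,q(P+Q)]=0$, and hence $B_1=0$. So $Y=X$, and $qA=B_1$ is simple. Therefore $R=B_1$, and $\fD(R)\subseteq[B,B]\subseteq\g$.
\end{proof}

\subsection{Structure of $\g$}

For a nonempty union $Y\subseteq X$ of conjugacy classes of $G$, let $I_Y$ be the sum of the blocks of $k\langle Y\rangle$ that are generic with respect to the generating set $Y$.

\begin{theorem}\label{thm:finite}
One has
\[
\g=kX+[X,X]+\sum_Y\fD(I_Y),
\]
where $Y$ runs over the nonempty unions of conjugacy classes contained in $X$. In particular, if $X$ is a single class, then $\g$ is the sum of $kX+[X,X]$ and the derived superalgebras of the non-Clifford blocks of $kG$.
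\end{theorem}

\begin{proof}
The inclusion $\supseteq$ is Proposition~\ref{prop:generic}, applied to the groups $\langle Y\rangle$. For the converse, call a pair $(Y,R)$ \emph{isolated} if $R$ is a generic block of $k\langle Y\rangle$ that supercommutes with $X\setminus Y$. The identity of such an $R$ is central in $A$, and $[X,R]\subseteq\fD(R)$. Let $L$ be the sum of $kX+[X,X]$ and the spaces $\fD(R)$ for all isolated pairs. It suffices to prove that $[X,L]\subseteq L$. For this we need only show that $a=[x,[y,z]]$ lies in $L$ for all $x,y,z\in X$.

Let $pA$ be a block with $pa\ne0$. Then $x,y,z$ lie in one component $Y$ of $\Gamma_p$. By Lemma~\ref{lem:components}, the subgroup $H=\langle Y\rangle$ is normal in $G$. An even central idempotent of $pkH$ commutes with all of $X$, so it is $0$ or $p$. Hence $pkH$ is simple. There is therefore a unique block $R=qkH$ of $kH$, with identity $q$, such that $pq\ne0$. Moreover $pq=p$, and multiplication by $p$ is injective on $R$. Injectivity shows that $R$ is generic, and uniqueness shows that $R$ is stable under conjugation by $G$. For $u\in X\setminus Y$ and $b\in R$, we then have $b-\sigma_u(b)\in R$ and
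\[
p\,(b-\sigma_u(b))=pu[u,b]=0 .
\]
So $[u,b]=0$. Thus $(Y,R)$ is isolated, and $qa\in\fD(R)\subseteq L$.

The distinct idempotents $q$ obtained in this way, as $p$ varies, are orthogonal. Indeed, let $(Y_1,R_1)$ and $(Y_2,R_2)$ be two of these pairs, and suppose that some block idempotent $p_0$ of $A$ satisfies $p_0q_1=p_0q_2=p_0$. Multiplication by $p_0$ is injective on the simple superalgebra $R_i$, so $Y_i$ is the component of $x$ in $\Gamma_{p_0}$. Hence $Y_1=Y_2$, and then $q_1=q_2$. It follows that $a=\sum_q qa\in L$.

The last assertion of the theorem follows from Lemma~\ref{lem:components}.
\end{proof}

\begin{corollary}\label{cor:criterion}
Suppose that $X$ is a single conjugacy class, or that it consists of two classes and some element of one commutes with some element of the other. Then $\g=\fD(kG)+kX$ if and only if $kG$ has no Clifford block of rank at least three.
\end{corollary}

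\begin{proof}
Commuting elements $x,y\in X$ have $p[x,y]=2pxy\ne0$. So each $\Gamma_p$ is connected, by Lemma~\ref{lem:components}. By Proposition~\ref{prop:generic}, the ideal $K$ of Lemma~\ref{lem:lift} contains every non-Clifford block. If all Clifford blocks have rank at most two, then $(A/K)_{\zero}$ is commutative, and Lemmas~\ref{lem:small}(2) and~\ref{lem:lift} give $K=A$. The converse follows from Example~\ref{ex:clifford}.
\end{proof}

\subsection{Complex reflection groups}

Let $G\subseteq GL_n(\C)$ be a finite irreducible group generated by reflections of order two, graded by the determinant, and let $X$ be its set of reflections. We use the following facts from the Shephard--Todd classification \cite{LT}.
\begin{itemize}
\item If $n\ge3$, then $X$ is a single class, except in $G(2m,m,n)$ and $W(F_4)$. In those groups there are two classes, and there are commuting reflections from different classes.
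\item If $n=3$, then $G$ is $G(m,m,3)$, $G(2m,m,3)$, or one of $G_{23}$, $G_{24}$, $G_{27}$. The even subgroups of the last three are the quasisimple groups $\mathrm{Alt}_5$, $PSL_2(7)$ and $3\cdot\mathrm{Alt}_6$, and these three reflection groups contain $-1$.
\end{itemize}

\begin{corollary}\label{cor:complex}
The equality $\g=\fD(\C G)+\C X$ fails if and only if $n=2$ and $G$ is not dihedral.
\end{corollary}

\begin{proof}
The cases where $n=1$ or $G$ is dihedral are covered by Lemma~\ref{lem:small}(2). Let $n=2$. The assignment $x\mapsto x\otimes\epsilon$ defines a homomorphism from $\C G$ to $M_2(\C)\otimes\C[\epsilon]/(\epsilon^2-1)$, where $\epsilon$ is odd and $M_2(\C)$ is even. Reflections are traceless, so their anticommutators are scalar, and the image is a Clifford block. If its rank is at most two, then $G_{\zero}$ is a finite abelian subgroup of $SL_2(\C)$. It is then cyclic and inverted by the reflections, so $G$ is dihedral. Otherwise the equality fails by Example~\ref{ex:clifford}.

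Now let $n\ge3$. By Corollary~\ref{cor:criterion}, we must rule out a Clifford block in which three reflections have linearly independent images. These three reflections fix pointwise some intersection of reflecting hyperplanes of codimension exactly three. Let $H$ be generated by the set $Y$ of all reflections that fix this intersection pointwise. Then $H$ is a reflection group of rank three, and the image of $\C H$ in the block is $\Cl(V)$ with $\dim V\ge3$. Note that if $x,y\in Y$ commute, then $xy=\frac12[x,y]$ has scalar image, so $x$ and $y$ have proportional images. There are three possibilities.

If $H$ is reducible or $H=G(2m,m,3)$, then the commuting graph of $Y$ is connected. In the latter case this is because the three diagonal reflections commute, and every reflection commutes with one of them. Hence $\dim V=1$, a contradiction.

If $H=G(m,m,3)$, then $H_{\zero}$ has an abelian normal subgroup of index $3$, so its simple modules have dimension $1$ or $3$. But $\Cl(V)_{\zero}$ is a quotient of $\C H_{\zero}$ with a simple module of even dimension, a contradiction.

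If $H$ is $G_{23}$, $G_{24}$ or $G_{27}$, then $H_{\zero}\subseteq SL_3(\C)$ contains two distinct commuting involutions. Their negatives are commuting reflections. So their product is a noncentral element of $H_{\zero}$ with scalar image. As $H_{\zero}$ is quasisimple, all of $H_{\zero}$ has scalar image, again a contradiction.
\end{proof}

\end{document}
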